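\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{thm*}{Theorem}
\newtheorem*{structure*}{Structure}

\newcommand\Set{\mathbf{Set}}
\newcommand\Acc{\mathrm{Acc}}
\newcommand\Topoi{\mathrm{Topoi}}
\newcommand\Sc{\mathsf{S}}
\newcommand\pt{\mathsf{pt}}
\newcommand\ca{\mathcal{A}}
\newcommand\cb{\mathcal{B}}
\newcommand\ce{\mathcal{E}}
\newcommand\cf{\mathcal{F}}
\newcommand\ck{\mathcal{K}}
\DeclareMathOperator*{\colim}{colim}

\title{The Scott adjunction via pure subfunctors}
\author{Claude}
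\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Scott adjunction of Di Liberti and Henry, between accessible categories with directed colimits and Grothendieck topoi. Generators for the Scott topos are obtained by closing a single element under unary operations, and one filtered colimit formula turns them into a presentation. The proof needs no reduction to a set of directed diagrams, no sketches, no adjoint functor theorem, and no recognition theorem for topoi. It also gives the $\kappa$-Scott adjunction.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{General setting}
The points of a Grothendieck topos form an accessible category with directed colimits. The central theorem of Di Liberti's thesis \cite{DL20}, obtained jointly with Henry \cite{Hen19}, says that there is a universal way back.

\begin{thm*}[Thm.~\ref{scott}, The Scott adjunction]
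There is a biadjunction
\[\Sc:\Acc_\omega\leftrightarrows\Topoi:\pt,\]
where $\Sc(\ca)$ is the category of functors $\ca\to\Set$ that preserve directed colimits.
\end{thm*}

The universal property is an exchange of variables. The work lies in showing that $\Sc(\ca)$ is a Grothendieck topos, and the obstacle is size: $\Sc(\ca)$ is defined by a proper class of conditions, one for each directed diagram in $\ca$, and we need a set of generators. The existing approach first replaces these conditions by a set of conditions, and then applies general theorems on accessible categories and topoi.

\subsection*{Main idea}
We leave the class of conditions as it is. Call a subfunctor $G\subseteq F$ \emph{pure} if any element of $G$ that lifts along an arrow in $F$ also lifts along that arrow in $G$. A pure subfunctor visibly preserves every directed colimit that $F$ preserves. Moreover, to obtain purity along all arrows it suffices to choose lifts along a set of arrows. So each element of an object of $\Sc(\ca)$ lies in a pure subfunctor of bounded size, and these subfunctors are the generators.

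\begin{structure*}
Sec.~\ref{background} lists the definitions and the two textbook facts that we use. Sec.~\ref{adjunction} proves the theorem and compares the proof with earlier ones. It relies on one statement, Cor.~\ref{generators}, which is proved from the definitions in the Toolbox (Sec.~\ref{toolbox}). Sec.~\ref{final} contains two complements: the classical accessibility of categories of points, and the $\kappa$-case.
\end{structure*}

\section{Background}\label{background}

\begin{defn}[Accessible categories]
Let $\lambda$ be a regular cardinal. An object $c$ is $\lambda$-presentable if $\hom(c,-)$ preserves $\lambda$-directed colimits. A locally small category is $\lambda$-accessible if it has $\lambda$-directed colimits and a set of $\lambda$-presentable objects of which every object is a $\lambda$-directed colimit. It is accessible if this holds for some $\lambda$. A functor is \emph{finitary} if it preserves directed colimits. Accessible categories with directed colimits, finitary functors and natural transformations form the $2$-category $\Acc_\omega$.
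\end{defn}

\begin{defn}[Topoi]
A topos is a category with a fully faithful functor into a category $\Set^{D^\circ}$ of presheaves on a small category, admitting a left exact left adjoint. A geometric morphism $f:\ce\to\cf$ is a left exact left adjoint $f^*:\cf\to\ce$. With natural transformations $f^*\Rightarrow g^*$ as $2$-cells, this defines the $2$-category $\Topoi$.\footnote{Including a choice of right adjoint in the data gives a biequivalent $2$-category. We use the axiom of choice, and form categories of functors on large categories in a larger universe.} We put $\pt=\Topoi(\Set,-)$.
\end{defn}

\begin{rem}[Two textbook facts]
We use the following.
\begin{enumerate}
\item[(A)] In $\Set$, filtered colimits commute with small colimits and with finite limits. Every element of a filtered colimit is represented at some stage, and two representatives of the same element agree at a later stage.
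\item[(B)] Let $D$ be small and let $\ck$ be cocomplete and locally small. For each $j:D\to\ck$, the nerve $K\mapsto\ck(j-,K)$ has the left adjoint $X\mapsto\int^{d}X(d)\cdot j(d)$. Up to isomorphism, every cocontinuous functor $\Set^{D^\circ}\to\ck$ is of this form \cite[I.5]{MM92}.
\end{enumerate}
\end{rem}

\begin{rem}[Inverse images]\label{inverse}
Every cocontinuous functor $h:\cf\to\ce$ between topoi is a left adjoint. To recall why, view $\cf$ as a reflective subcategory of presheaves, with reflector $r$. By (B), $hr$ has a right adjoint $R$. As $hr$ inverts the units of the reflection, the values of $R$ are orthogonal to these units and so lie in $\cf$. Hence $h\dashv R$. Thus geometric morphisms $\ce\to\cf$ are exactly the cocontinuous left exact functors $\cf\to\ce$.
\end{rem}

\begin{notation}\label{notation}
Given $\ca\in\Acc_\omega$, fix a regular cardinal $\lambda$ and a small full subcategory $C\subseteq\ca$ of $\lambda$-presentable objects of which every object is a $\lambda$-directed colimit. Fix an infinite cardinal $\mu$ such that $C$ has at most $\mu$ arrows. The letters $c,d,e$ denote objects of $C$, while $a,b$ are arbitrary objects of $\ca$. For $F:\ca\to\Set$ we abbreviate $F(f)(x)$ to $f\cdot x$. We call $F$ \emph{bounded} if $|F(c)|\le\mu$ for all $c\in C$.
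\end{notation}

\section{The Scott adjunction}\label{adjunction}

\subsection{Definitions and constructions}

\begin{thm}[{\cite[Thm.~2.1.1]{DL20}, \cite[Prop.~2.3]{Hen19}}, The Scott adjunction]\label{scott}
The assignment $\Sc(\ca)=\Acc_\omega(\ca,\Set)$ defines a left biadjoint to $\pt:\Topoi\to\Acc_\omega$.
\end{thm}

\begin{rem}[The functor $\pt$]\label{pt}
By (A) and Rem.~\ref{inverse}, $\pt(\ce)$ has directed colimits, computed pointwise. Geometric morphisms act by precomposition, which preserves them. The statement of the theorem also presupposes the classical fact that $\pt(\ce)$ is accessible \cite[Cor.~4.3.2]{Bor94}. The construction of the biadjoint does not use this fact, but for completeness it is proved in Prop.~\ref{points}.
\end{rem}

\begin{con}[The functor $\Sc$]\label{S}
By (A), $\Sc(\ca)$ has small colimits and finite limits, computed pointwise. For a finitary $f:\ca\to\cb$, precomposition with $f$ is therefore a cocontinuous left exact functor $\Sc(\cb)\to\Sc(\ca)$. Natural transformations act by whiskering. By Rem.~\ref{inverse} and the next proposition, this defines a $2$-functor $\Sc:\Acc_\omega\to\Topoi$.
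\end{con}

\begin{prop}[The Scott topos]\label{topos}
$\Sc(\ca)$ is a topos.
\end{prop}

\begin{proof}
Cor.~\ref{generators} says that $\Sc(\ca)$ is locally small, that its bounded objects form a set up to isomorphism, and that each of its objects is the union of its bounded finitary subfunctors. Let $D$ be a skeleton of the full subcategory of bounded objects. By (B), the nerve of the inclusion of $D$ has a left adjoint,
\[L:\Set^{D^\circ}\leftrightarrows\Sc(\ca):N .\]

For $a\in\ca$, let $D_a$ be the category of pairs $(G,s)$ with $G\in D$ and $s\in G(a)$, whose arrows are the transformations preserving the chosen element. Finite limits of bounded objects are bounded, so $D_a$ has finite limits and $D_a^\circ$ is filtered. Since colimits in $\Sc(\ca)$ are pointwise,
\[(LX)(a)\;\cong\;\int^{G\in D}X(G)\times G(a)\;\cong\;\colim_{(G,s)\in D_a^\circ}X(G),\]
naturally in $X$. Hence $L$ is left exact, by (A).

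The counit $(LNF)(a)\to F(a)$ sends the class of $\varphi:G\to F$ at stage $(G,s)$ to $\varphi_a(s)$. It is surjective because $F$ is the union of its bounded finitary subfunctors. For injectivity, represent two elements with the same image at a common stage $(G,s)$, by $\varphi,\psi:G\to F$. The equalizer of $\varphi$ and $\psi$ is a bounded object containing $s$, so it gives a later stage at which they agree. Thus the counit is invertible and $N$ is fully faithful.
\end{proof}

\subsection{Proof of the Scott adjunction}

\begin{proof}[Proof of Thm.~\ref{scott}]
Let $\ca\in\Acc_\omega$ and let $\ce$ be a topos. Consider the full subcategory of functors $H:\ce\times\ca\to\Set$ such that each $H(-,a)$ is cocontinuous and left exact, and each $H(X,-)$ is finitary. The limits and colimits in Con.~\ref{S} are pointwise, so currying in one order identifies it with the category of cocontinuous left exact functors $\ce\to\Sc(\ca)$. The colimits in Rem.~\ref{pt} are pointwise, so currying in the other order identifies it with the category of finitary functors $\ca\to\pt(\ce)$. Therefore
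\[\Topoi(\Sc(\ca),\ce)\;\cong\;\Acc_\omega(\ca,\pt(\ce)).\]
On both sides, $1$-cells and $2$-cells in either variable act by precomposing and whiskering $H$ in that variable. So the isomorphism is $2$-natural in $\ca$ and $\ce$.
\end{proof}

\subsection{Comments}

\begin{rem}[Earlier proofs]
The exchange of variables above is taken from \cite[Sec.~2.4]{DL20}. What changes is the proof of Prop.~\ref{topos}. Henry's proof \cite[2.2]{Hen19} has three steps.
\begin{enumerate}
\item $\Sc(\ca)$ is identified with the category of functors on the $\lambda$-presentable objects that preserve $\lambda$-small filtered colimits. That these colimits control all directed colimits in $\ca$ is left to the reader.
\item This category is sketchable, hence accessible by \cite[Cor.~2.61]{AR94}.
\item Giraud's theorem is applied, its exactness axioms being checked pointwise.
\end{enumerate}
The proof in \cite[Rem.~2.1.6]{DL20} and \cite{DL22} embeds $\Sc(\ca)$ in a presheaf category, obtains a coreflection from the adjoint functor theorem, and applies the theorem that the coalgebras for a left exact comonad on a topos form a topos. The adjoint functor theorem needs a size hypothesis on $\Sc(\ca)$, such as a generator, and for the generator \cite[Rem.~2.1.8]{DL20} refers back to Henry's argument. An enriched version of the adjunction is due to Tendas \cite{Ten23}.

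In the present proof step (1) disappears. Step (2) is replaced by the closure of one element under unary operations, and step (3) by the filtered colimit formula in Prop.~\ref{topos}. As a by-product, the size of the generators is bounded in terms of the number of arrows of $C$ alone, with no cardinal exponentiation.
\end{rem}

\begin{rem}[Where the ingredients come from]
Our notion of purity imitates Pr\"ufer's condition $nG=G\cap nF$ for abelian groups. The closure in Lem.~\ref{closure} is the L\"owenheim--Skolem argument that puts any element of an abelian group in a countable pure subgroup \cite[\S26]{Fuc70}. Testing purity on presentable objects is familiar from module theory, and proving accessibility through (a stronger kind of) pure subobjects is the method of \cite[2.D]{AR94}. The proof of Prop.~\ref{topos} treats by hand an easy case of Giraud's theorem, and is close to Garner's treatment of bases of ionads \cite[Sec.~3]{Gar12}. What is new, to our knowledge, is the use of Lem.~\ref{pure} and Lem.~\ref{closure} to generate $\Sc(\ca)$ without cutting down the class of directed diagrams.
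\end{rem}

\section{Toolbox}\label{toolbox}

This section uses only (A) and Notation~\ref{notation}. Throughout, $F:\ca\to\Set$ is finitary.

\subsection{Elements}

\begin{lem}[Elements come from $C$]\label{elements}
Let $a\in\ca$.
\begin{enumerate}
\item Every element of $F(a)$ has the form $f\cdot y$, with $f:c\to a$ and $y\in F(c)$.
\item If $f\cdot y=g\cdot z$, with $f:c\to a$ and $g:d\to a$, then there are $u:c\to e$, $v:d\to e$ and $h:e\to a$ such that $hu=f$, $hv=g$ and $u\cdot y=v\cdot z$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a$ as a $\lambda$-directed colimit of objects $e_j\in C$. Then $F(a)=\colim F(e_j)$, which gives (1). In (2), the arrows $f$ and $g$ factor through a common $e_j$, because $c$ and $d$ are $\lambda$-presentable. The images of $y$ and $z$ in $F(e_j)$ agree in $F(a)$, so they agree after increasing $j$.
\end{proof}

\subsection{Pure subfunctors}

\begin{defn}[Pure subfunctor]
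A subfunctor $G\subseteq F$ is \emph{pure} if, for every arrow $k:b\to a$, each element of $G(a)$ that has a preimage under $F(k)$ has one in $G(b)$.
\end{defn}

\begin{lem}[Purity suffices]\label{pure}
Every pure subfunctor $G\subseteq F$ is finitary.
\end{lem}

\begin{proof}
Let $a=\colim a_i$ be a directed colimit. An element of $G(a)$ comes from some $F(a_i)$, hence from $G(a_i)$ by purity. Two elements of $G(a_i)$ that agree in $G(a)$ agree in some later $F(a_j)$, hence in its subset $G(a_j)$. So $\colim G(a_i)\to G(a)$ is bijective.
\end{proof}

\begin{lem}[Enough pure subfunctors]\label{closure}
Every element of $F$ lies in a bounded pure subfunctor.
\end{lem}

\begin{proof}
Write the element as $f_0\cdot y_0$, by Lem.~\ref{elements}(1). For each arrow $v:d\to e$ of $C$, choose a section
\[s_v:\operatorname{im}F(v)\to F(d)\]
of $F(v)$ over its image. Let $(Y_c\subseteq F(c))_{c\in C}$ be the closure of $y_0$ under the maps $F(v)$ and the partial maps $s_v$, for $v$ in $C$. Its elements are obtained from $y_0$ by finite words in at most $\mu$ operations, so there are at most $\mu$ of them. Put
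\[G(a)=\{\,f\cdot y \mid c\in C,\ f:c\to a,\ y\in Y_c\,\}.\]
This is a subfunctor of $F$ containing $f_0\cdot y_0$. Since $C$ is full, $G(c)=Y_c$, so $G$ is bounded.

To check purity, let $k:b\to a$ be any arrow, and suppose that $f\cdot y\in G(a)$, with $y\in Y_c$, has a preimage in $F(b)$. Write this preimage as $g\cdot z$ with $g:d\to b$. Applied to $f\cdot y=(kg)\cdot z$, Lem.~\ref{elements}(2) gives a commutative diagram
\[
\begin{tikzcd}
c \arrow[r,"u"] \arrow[dr,"f"'] & e \arrow[d,"h"] & d \arrow[l,"v"'] \arrow[d,"g"]\\
 & a & b \arrow[l,"k"]
\end{tikzcd}
\]
with $u\cdot y=v\cdot z$. So $z'=s_v(u\cdot y)$ is defined, and it lies in $Y_d$. Then $g\cdot z'\in G(b)$, and
\[k\cdot(g\cdot z')=h\cdot(v\cdot z')=h\cdot(u\cdot y)=f\cdot y.\qedhere\]
\end{proof}

\begin{cor}[Generators]\label{generators}
Every $F\in\Sc(\ca)$ is the union of its bounded finitary subfunctors. The category $\Sc(\ca)$ is locally small, and its bounded objects form a set up to isomorphism.
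\end{cor}

\begin{proof}
The first claim combines Lem.~\ref{pure} and Lem.~\ref{closure}. The other two follow once we know that restriction $\Sc(\ca)\to\Set^C$ is fully faithful. An extension of $\alpha:F|_C\to F'|_C$ must send $f\cdot y$ to $f\cdot\alpha(y)$. This rule covers all elements by Lem.~\ref{elements}(1). It is well defined because, in the notation of Lem.~\ref{elements}(2),
\[f\cdot\alpha(y)=h\cdot\alpha(u\cdot y)=h\cdot\alpha(v\cdot z)=g\cdot\alpha(z).\]
It is natural and extends $\alpha$ by construction.
\end{proof}

\section{Final remarks}\label{final}

\subsection{Categories of points}
The fact presupposed in Rem.~\ref{pt} follows from the same closure argument, which here is the usual L\"owenheim--Skolem proof. We use the standard description of points by a site \cite[VII.5--6 and Appendix, \S4]{MM92}. Every topos $\ce$ has a small full generating subcategory $B$ closed under finite limits. For any such $B$, restriction is an equivalence from $\pt(\ce)$ to the full subcategory $P\subseteq\Set^B$ of left exact functors that send covers (families which are jointly epimorphic in $\ce$) to jointly surjective families. The point corresponding to $F\in P$ is
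\begin{equation}\label{stalk}
X\mapsto\colim_{U\in B,\ s\in F(U)}\ce(U,X).
\end{equation}

\begin{prop}[Classical]\label{points}
$\pt(\ce)$ is accessible.
\end{prop}

\begin{proof}
By (A), $P$ is closed under directed colimits in $\Set^B$. Let $\nu$ be an infinite cardinal bounding the number of arrows of $B$. Regard $F\in P$ as a many-sorted partial algebra. Its operations are the maps $F(v)$, chosen sections $s_v$ as in Lem.~\ref{closure}, the pairings $F(U)\times F(V)\to F(U\times V)$, and the constant in $F(1)$.

A subalgebra $G$ is a pure subfunctor preserving finite products. By purity it sends covers to jointly surjective families. It also preserves equalizers: an element of $G$ on which two parallel arrows agree has a unique lift to their equalizer in $F$, and this lift is in $G$ by purity. So $G\in P$.

Now $F$ is the $\nu^+$-directed union of its subalgebras with at most $\nu$ elements. A functor with at most $\nu$ elements is the colimit of a diagram of representables with at most $\nu$ arrows, hence is $\nu^+$-presentable. Such functors form a set up to isomorphism. Thus $P$ is $\nu^+$-accessible.
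\end{proof}

\subsection{The \texorpdfstring{$\kappa$}{kappa}-case}
Let $\kappa$ be a regular cardinal. Define $\Acc_\kappa$, $\kappa\text{-}\Topoi$, $\Sc_\kappa$ and $\pt_\kappa$ by replacing directed colimits with $\kappa$-directed ones, and finite limits with $\kappa$-small ones.

\begin{thm}[{\cite[Thm.~2.3.1]{DL20}, \cite[Prop.~3.4]{Hen19}}, The $\kappa$-Scott adjunction]
$\Sc_\kappa$ is left biadjoint to $\pt_\kappa:\kappa\text{-}\Topoi\to\Acc_\kappa$.
\end{thm}

\begin{proof}
An accessible category is $\lambda$-accessible for arbitrarily large regular $\lambda$ \cite[2.14]{AR94}. So in Notation~\ref{notation} we may take $\lambda\ge\kappa$, and then $\mu$ with $\mu^{<\kappa}=\mu$. The Toolbox is unchanged: Lem.~\ref{elements} and Lem.~\ref{closure} only need $F$ to preserve $\lambda$-directed colimits, and Lem.~\ref{pure} treats one colimit at a time. Bounded objects are now closed under $\kappa$-small limits, so $D_a^\circ$ is $\kappa$-filtered. Since $\kappa$-filtered colimits commute with $\kappa$-small limits in $\Set$, the functor $L$ preserves $\kappa$-small limits, and the rest of Sec.~\ref{adjunction} applies as written.

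To see that $\pt_\kappa(\ce)$ is accessible, take $B$ closed under $\kappa$-small limits. If $F\in P$ preserves these limits, then the colimit \eqref{stalk} is $\kappa$-filtered, so the corresponding point preserves them too. The converse is clear. Now repeat the proof of Prop.~\ref{points} for such $F$, with $\nu^{<\kappa}=\nu$ and with tuples of length less than $\kappa$ in place of pairs.
\end{proof}

\end{document}
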